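\documentclass[11pt,abstract]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\ut}{u_{\mathrm t}}
\newcommand{\ur}{u_{\mathrm r}}
\newcommand{\dt}{d_{\mathrm t}}
\newcommand{\dr}{d_{\mathrm r}}
\newcommand{\ds}{d_{\mathrm s}}
\newcommand{\ps}{p_{\mathrm s}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ddt}{\tfrac{\mathrm d}{\mathrm dt}}

\begin{document}

\title{Nonholonomic Source Seeking with Arbitrary Damping and Arbitrary Local Extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suttner and Krsti\'c steer a force- and torque-actuated unicycle past local extrema of an unknown signal by means of a constant torque and a high-pass filtered force feedback. Their stability theorem needs strong translational damping and a disk average of the signal without undesired critical points. We remove both hypotheses. First, their control law works for any damping. A single estimate, with constants independent of the vehicle and the gains, contains their position bound and also yields arbitrarily fast convergence under force and torque disturbances of any given size. Second, we add an oscillating force and weight the measurement exponentially. Suitably tuned, the unicycle then approaches the global minimizer of any continuous signal that has a unique one, whatever the local extrema are. The final error is arbitrarily close to the distance $r$ between the sensor and the vehicle center. This can be achieved either within a prescribed time or with arbitrarily small inputs. We show that the error $r$ and the admissible noise level are optimal, and that no control law can combine convergence for all such signals with stability.
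\end{abstract}


\section{Introduction}\label{sec:1}

In \emph{source seeking}, a vehicle with one sensor has to find the point where an unknown scalar signal is smallest. This point is called the \emph{source}. The vehicle knows neither its position nor its heading. We study the problem for a unicycle with inertia, whose inputs are a force and a torque. Most feedback laws for such vehicles imitate gradient descent and therefore stop at the first local minimum that they meet.

Suttner and Krsti\'c \cite{SK23} showed that a very simple law does better. They mount the sensor at distance $r$ from the vehicle center, apply a constant torque, and feed the high-pass filtered measurement back to the force. The vehicle then descends the average $\Psi_r$ of the signal $\psi$ over disks of radius $r$, in which small local minima may have disappeared. Their main result \cite[Theorem~1]{SK23} is a robust practical stability estimate under two hypotheses:
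\begin{itemize}
\item[(H1)] the translational damping is sufficiently strong;
\item[(H2)] $\Psi_r$ has no critical points between the initial level and the target level.
\end{itemize}
The first restricts the vehicle and the second restricts the unknown signal. Even when both hold, the vehicle approaches a minimum of $\Psi_r$, which can be far from the source (see Section~\ref{sec:5}). This paper removes both hypotheses and obtains a bound on the distance to the source itself.

\emph{Survey of literature.} The disk average also underlies the later torque-actuated design with delay in \cite{SK24}. Smoothing by a dither signal is studied in \cite{Wildhagen,Mimmo} and, for locally Lipschitz objectives of several variables, in \cite{Williams}. These guarantees again depend on the shape of the objective or of its average. Tan, Ne\v si\'c, Mareels and Astolfi \cite{Tan} let the dither amplitude decay and reach the global extremum of a function of one variable under a sufficient condition, which can already fail for polynomials of degree six. The recent unicycle designs in \cite{Wang,WangSitaldin} assume that the source is the only critical point. Prescribed-time seeking for a kinematic unicycle is treated in \cite{Todorovski}. Global results are available for sampled-data schemes that command and store the points of evaluation \cite{Khong}, and, in the sense of distributions, for randomly turning kinematic agents \cite{Mesquita}. We know of no earlier law that takes a dynamic unicycle without position information to the global minimum with no condition on the other extrema.

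\emph{Underlying idea.} We separate the position into an oscillation and a \emph{guiding center}, as one does for a charged particle in a magnetic field. For the law in \cite{SK23} this can be done exactly. The velocity of the guiding center involves a complex gain whose real part is always positive. Weak damping therefore tilts the direction of motion, but never by a right angle, and (H1) is not needed.

To remove (H2), we let the vehicle move back and forth while it turns, so that the sensor sweeps out a whole disk. This motion goes back to \cite{Zhang}, and the shrinking amplitude to \cite{Tan}. We also replace the measurement $\hat y$ by $\e^{-b\hat y}$ with large $b$. Exponential weights are a classical device of global optimization \cite{Pincus,Pinnau} and are combined with Gaussian smoothing in \cite{Xu}. In our setting, every passage of the sensor near the source pulls the guiding center towards the source, and these pulls outweigh all others. The argument uses only signs and a dwell time, so it needs neither smoothness of $\psi$ nor small noise.

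\emph{Novelties/Contributions.} Theorem~\ref{thm:1} concerns the unchanged law of \cite{SK23}. It holds for every damping coefficient and displays the dependence on all parameters. Theorem~\ref{thm:2} concerns the modified law and needs neither (H1) nor (H2). Its conclusion is convergence, not stability, and the tuning depends on the signal, as it does in \cite{SK23}. Proposition~\ref{prop:1} shows that these two limitations are unavoidable and that the accuracy and the noise margin are optimal.


\section{Problem statement and control laws}\label{sec:2}

We identify the plane with $\mathbb C$ and write $\langle x,x'\rangle=\operatorname{Re}(x\overline{x'})$. The unicycle has position $p$, orientation $o=\e^{\ii\theta}$, and velocities $v$ and $\omega$. It obeys
\begin{equation}\label{eq:model}
\dot p=v\,o,\qquad \dot o=\ii\omega\,o,\qquad m\dot v=-kv+\ut+\dt,\qquad J\dot\omega=-\kappa\omega+\ur+\dr .
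\end{equation}
Here $m,J,\kappa>0$, and $k\ge0$ is the translational damping coefficient. The sensor is located at $\ps=p+ro$ and returns
\begin{equation}\label{eq:output}
\hat y=\psi(\ps)+\ds .
\end{equation}
The disturbances $\dt,\dr,\ds$ belong to $L_\infty$, whose norm is denoted by $\|\cdot\|$. Solutions are understood in the sense of Carath\'eodory. They start at time $0$, and initial values carry the subscript $0$.

The control law of \cite{SK23} is
\begin{equation}\label{eq:law}
\ut=-\lambda(\hat y-\eta),\qquad \dot\eta=h(\hat y-\eta),\qquad \ur=\tau_*,
\end{equation}
with $\lambda,h,\tau_*>0$. We put $\omega_*=\tau_*/\kappa$ and $\tilde\omega=\omega-\omega_*$.

The modified laws use a time $T>0$ and amplitudes $A_0\ge A_\infty>0$. A \emph{profile} is a smooth function $A\colon[0,\infty)\to[0,A_0]$ with
\[
A(0)=0,\qquad A=A_0\text{ on }[\tfrac T3,\tfrac{2T}3],\qquad A\ge A_\infty\text{ on }[\tfrac{2T}3,T],\qquad A=A_\infty\text{ on }[T,\infty).
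\]
Given gains $b,n>0$ and a time scale $N$, define
\begin{equation}\label{eq:sweep}
s(t)=A(t)\sin(n^5t),\qquad
Y(t)=\begin{cases}0,&t<T/3,\\ s(t)\,\e^{-b\hat y(Nt)},&t\ge T/3.\end{cases}
\end{equation}
The \emph{fast law} has $N=1$ and keeps the high-pass filter:
\begin{equation}\label{eq:fast}
\ut=\ddot s+n^5(Y-\eta),\qquad \dot\eta=n^4(Y-\eta),\quad \eta(0)=0,\qquad \ur=n^2 .
\end{equation}
The \emph{slow law} has $N=n^8$ and needs no memory:
\begin{equation}\label{eq:slow}
\ut(t)=\tfrac1N\big(\dot s(t/N)+n\,Y(t/N)\big),\qquad \ur=\tfrac{n^2}{N}.
\end{equation}
In all three laws the torque is constant and $\hat y$ is the only measurement. The powers of $n$ are chosen to keep the proofs short and are not optimized.


\section{Averaging}\label{sec:3}

\subsection{Averaging of the rotational motion}

The behavior of \eqref{eq:law} is governed by the quantities
\begin{equation}\label{eq:g}
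g=\frac{\lambda}{k+mh+\ii\,(kh/\omega_*-m\omega_*)},\qquad \sigma=\operatorname{Re}g,\qquad \chi=\frac{|g|}{\sigma},\qquad \varepsilon=\frac{\lambda}{\omega_*(k+mh)} .
\end{equation}
Note that $\sigma>0$ and $\chi\ge1$. The damping $k$ and the filter term $mh$ enter symmetrically, so either one can replace the other. Let
\[
\alpha_v=\frac{m}{k-\ii m\omega_*},\qquad \alpha_\eta=\frac{\lambda}{(k-\ii m\omega_*)(h-\ii\omega_*)} .
\]
Then $g=-\ii\omega_*\alpha_\eta$. Since $\sigma/|g|^2=\operatorname{Re}(1/g)=1/(\omega_*\varepsilon)$, we also have
\begin{equation}\label{eq:alpha}
|\alpha_\eta|=\frac{|g|}{\omega_*}=\frac\varepsilon\chi,\qquad |\alpha_v|\le\frac1{\omega_*},\qquad \frac{|\alpha_v|}{m}\le\frac{|g|}{\lambda}\Big(1+\frac h{\omega_*}\Big).
\end{equation}

\begin{lemma}\label{lem:1}
Along every solution of \eqref{eq:model}--\eqref{eq:law}, the guiding center $c=p+\xi$ with $\xi=(\alpha_vv+\alpha_\eta\eta)\,o$ satisfies
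\begin{equation}\label{eq:center}
\dot c=-g\,\hat y\,o+\tfrac{\alpha_v}{m}\,\dt\,o+\ii\tilde\omega\,\xi .
\end{equation}
\end{lemma}
\begin{proof}
Since $\alpha_v\lambda/m=\alpha_\eta(h-\ii\omega_*)$, we have
\begin{align*}
\alpha_v(\dot v+\ii\omega_*v)&=-v-\alpha_\eta(h-\ii\omega_*)(\hat y-\eta)+\tfrac{\alpha_v}m\dt,\\
\alpha_\eta(\dot\eta+\ii\omega_*\eta)&=\alpha_\eta h\hat y-\alpha_\eta(h-\ii\omega_*)\eta .
\end{align*}
The sum of the right-hand sides is $-v-g\hat y+\alpha_v\dt/m$. Multiply it by $o$ and add $vo+\ii\tilde\omega\xi$.
\end{proof}

\subsection{Averaged signal function}

For $r>0$, let $\Psi_r(x)$ be the mean of $\psi$ over the disk of radius $r$ about $x$. If $\psi$ is locally Lipschitz, then the divergence theorem gives, as in \cite{SK23},
\begin{equation}\label{eq:div}
\frac1{2\pi}\int_0^{2\pi}\psi(x+r\e^{\ii\theta})\,\e^{\ii\theta}\,\mathrm d\theta=\frac r2\,\nabla\Psi_r(x).
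\end{equation}
In particular, $\nabla\Psi_r$ is locally Lipschitz. Equations \eqref{eq:center} and \eqref{eq:div} suggest the averaged system $\dot c=-\frac r2\,g\,\nabla\Psi_r(c)$, along which $\Psi_r$ decreases at the rate $\frac r2\sigma|\nabla\Psi_r|^2$. Our first result makes this precise under hypothesis (H2), which is Assumption~1 of \cite{SK23}.

\begin{assumption}\label{ass:1}
There are an open set $P$ and numbers $y_*<y_0$ such that $S_0=\{x\in P:\Psi_r(x)\le y_0\}$ is nonempty and compact, and $\nabla\Psi_r(x)\ne0$ for all $x\in S_0$ with $\Psi_r(x)>y_*$.
\end{assumption}

For the second result we only need to name the source, an accuracy $R>0$, and a noise level $\delta\ge0$.

\begin{assumption}\label{ass:2}
The function $\psi$ is continuous and attains its global minimum $\psi_*$ at $p_*$. Moreover, $\psi(x)>\psi_*+2\delta$ whenever $|x-p_*|\ge R$.
\end{assumption}

If $p_*$ is the only global minimizer of a continuous signal, then Assumption~\ref{ass:2} holds with $\delta=0$ for \emph{every} $R>0$. If, in addition, $\liminf_{|x|\to\infty}\psi(x)>\psi_*$, then it holds for every $R>0$ with some $\delta>0$.


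\section{Main results}\label{sec:4}

\subsection{Arbitrary damping}

The initial state and the disturbances enter the first theorem through
\begin{align*}
\ell&=\varepsilon+|\alpha_v|\Big(|v_0|+\frac{\|\dt\|}k\Big),\qquad\quad E=\Big(1+\frac J\kappa\,|\tilde\omega_0|\Big)\,\ell,\\
\Delta&=\chi\Big(\ell+\|\ds\|+\Big(1+\frac h{\omega_*}\Big)\frac{\|\dt\|}\lambda\Big)+\frac{\ell\,\|\dr\|}{\kappa\sigma}.
\end{align*}
If $k=0$, we require $\dt=0$ and read $\|\dt\|/k$ as $0$. We write $a_+=\max\{a,0\}$.

\begin{theorem}\label{thm:1}
Let $r,\rho>0$, let $\psi$ be locally Lipschitz, and let Assumption~\ref{ass:1} hold. There exist $\beta\in\mathcal{KL}$ with $\beta(\cdot,0)=\mathrm{id}$, $\gamma\in\mathcal K$, and $C,c_0>0$, all depending only on these data, with the following property. Let $k\ge0$ and $m,J,\kappa,\lambda,h,\tau_*>0$ be arbitrary. If $p_0\in S_0$, $|\eta_0|\le\rho$, and $\Delta+E\le c_0$, then the solution of \eqref{eq:model}--\eqref{eq:law} exists for all $t\ge0$ and satisfies $p(t)\in P$ and
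\begin{align}
\Psi_r(p(t))-y_*&\le\max\big\{\beta\big((\Psi_r(p_0)-y_*)_+,\sigma t\big),\,\gamma(\Delta)\big\}+CE,\label{eq:est}\\
|v(t)|&\le|v_0|\,\e^{-kt/m}+\|\dt\|/k+C\omega_*\varepsilon .\label{eq:vest}
\end{align}
\end{theorem}

\begin{remark}\label{rem:1}
Here are three ways to meet the condition $\Delta+E\le c_0$. In each of them $k>0$, $n\to\infty$, the parameters not mentioned are fixed, and $|v_0|,|\tilde\omega_0|,\|\dt\|,\|\dr\|$ have a fixed bound.
\begin{itemize}
\item[(a)] \emph{Strong damping.} Replace $k$ by $nk$ and $h$ by $h/n$. This is the setting of \cite{SK23}, with small parameter $1/n$. Then $\chi\to1$, $\sigma\asymp1/n$, $E=O(1/n)$, and $\Delta=O(1/n+\|\dr\|+\|\ds\|+\|\dt\|)$. Thus \eqref{eq:est} and \eqref{eq:vest} give the position and velocity estimates of \cite[Theorem~1]{SK23}. The two other estimates there concern the scalar linear equations for $\omega$ and $\eta$.
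\item[(b)] \emph{Any vehicle, low gain.} Take $\lambda=1/n$ and assume $|v_0|+\|\dt\|=O(1/n)$. Then $\sigma\asymp1/n$, $E=O(1/n)$, and $\Delta=O(1/n+\|\dr\|+\|\ds\|+n\|\dt\|)$.
\item[(c)] \emph{Any vehicle, fast rotation.} Take $\tau_*=h=n$ and $\lambda=n^{3/2}$. Then $\chi$ is bounded, $\sigma\asymp n^{1/2}$, $E=O(n^{-1/2})$, and $\Delta=O(n^{-1/2}+\|\ds\|)$. Convergence becomes arbitrarily fast, and the force and torque disturbances need not be small.
\end{itemize}
\end{remark}

\subsection{Arbitrary local extrema}

Theorem~\ref{thm:1}, applied with a small set $P$, shows that an isolated critical point at which $\Psi_r$ has a strict local minimum traps the law \eqref{eq:law}. Hence (H2) can only be removed by changing the law.

\begin{theorem}\label{thm:2}
Let $m,J,k,\kappa,T,\rho>0$ and $r\ge0$ be arbitrary, and let Assumption~\ref{ass:2} hold. Put $\mu=m$ for the fast law and $\mu=k$ for the slow law. Let $A$ be a profile with
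\[
A_\infty=\mu R,\qquad A_0>\mu\rho\,\big(1+T+(T+m)/k\big).
\]
Then there is $b_0>0$, and for every $b\ge b_0$ there is $n_0$, such that the following holds for all $n\ge n_0$, all initial states with $|p_0-p_*|,|v_0|,|\omega_0|\le\rho$, and all $\ds$ with $\|\ds\|\le\delta$.
\begin{itemize}
\item[(a)] If $\|\dt\|,\|\dr\|\le\rho$, then every solution under the fast law \eqref{eq:fast} satisfies
\begin{equation}\label{eq:goal}
|p(t)-p_*|\le r+2R
\end{equation}
for all $t\ge T$.
\item[(b)] If $\|\dt\|,\|\dr\|\le n^{-9}$, then every solution under the slow law \eqref{eq:slow} satisfies \eqref{eq:goal} for all $t\ge n^8T$, and both inputs are $O(n^{-3})$.
\end{itemize}
\end{theorem}

The laws do not use the value of $\mu$. A given $A_\infty$ simply determines the accuracy $R=A_\infty/\mu$. A sensor at the vehicle center, $r=0$, is allowed, and then the error is arbitrarily small. Part (a) pays for its speed and robustness with large inputs, whereas part (b) pays for its small inputs with time.

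\subsection{Limits for all control laws}

By a \emph{control law} we now mean any rule that determines the inputs at time $t$ from the measurements up to time $t$. It may have memory and may use the vehicle parameters. Disturbances that are not mentioned are zero.

\begin{proposition}\label{prop:1}
Fix a vehicle and a control law.
\begin{itemize}
\item[(i)] For every $\rho>0$ there is a smooth, radially unbounded signal $\psi_\rho$, independent of the law, with a unique minimizer of modulus greater than $2\rho$, such that every solution for $\psi_0(x)=|x|^2$ with $\sup|p|\le\rho$ is also a solution for $\psi_\rho$.
\item[(ii)] Let $0<\rho<r$ and $T,\delta_{\mathrm t}>0$. Let $\psi$ be constant on $\{|x-p_*|\ge(r-\rho)/2\}$, and let the torque be bounded. From no initial state does the law guarantee $|p(t)-p_*|\le\rho$ for all $t\ge T$ and all $\|\dt\|\le\delta_{\mathrm t}$.
\item[(iii)] If $\psi_*\le\psi\le\psi_*+2\delta$, then noise with $\|\ds\|\le\delta$ can make $p(t)-p_0$ independent of $p_0$.
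\item[(iv)] Let $\psi$ be even, with global minimizers $\pm q\neq0$. Suppose that solutions are unique and depend continuously on $o_0$. Then, for every $t$, some solution that starts at rest at the origin has distance at least $|q|$ from both minimizers at time $t$.
\end{itemize}
\end{proposition}

Part (i) is a form of the principle that global optimization requires global information \cite{Stephens}. It implies that no single tuning works for all signals. It also rules out an estimate like \eqref{eq:est}, with $\psi$ in place of $\Psi_r$, that holds for each signal once the tuning is fine enough. For $p_0=0$, such an estimate would confine the vehicle to the unit disk under $\psi_0$ and force it out of this disk under $\psi_1$. By (ii), the term $r$ in \eqref{eq:goal} cannot be lowered. By (iii), the strict inequality in Assumption~\ref{ass:2} cannot be relaxed to $\ge$. By (iv), continuous laws need uniqueness of the minimizer to be accurate. We do not claim that the factor $2$ in \eqref{eq:goal} is optimal.


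\section{Examples}\label{sec:5}

Both examples are verified analytically. The test signal of \cite{SK23} is
\[
\psi(x)=-5\,\e^{-|x|^2/6}-\tfrac12\,\e^{-4(|x|^2-4)^2}.
\]
For $r=0.1$, the simulation there ends in a ring of local minima of radius about $2$. The signal increases with $|x|$ on the unit disk and exceeds $-4.74$ outside it. Moreover, $\psi(x)-\psi(0)>2.08\cdot10^{-3}$ for $|x|=0.05$. So Assumption~\ref{ass:2} holds with $R=0.05$ and $\delta=10^{-3}$, and Theorem~\ref{thm:2} gives $|p(t)|\le0.2$ with the same sensor.

Next, let $\psi(x)=|x|^2-H\phi((x-q)/w)$, where $H>|q|^2$ and $\phi$ is a smooth function supported in the unit disk with $0\le\phi\le\phi(0)=1$. A circle meets a disk of radius $w$ in an arc of length at most $2\pi w$. Hence \eqref{eq:div} gives $|\nabla\Psi_r(x)-2x|\le2Hw/r^2$. For small $w$, Assumption~\ref{ass:1} therefore holds with a target set near the origin, and the law \eqref{eq:law} leads there. The source, however, lies within $w$ of the arbitrarily distant point $q$. Assumption~\ref{ass:2} holds with $R=2w$ for every $\delta<(H-|q|^2)/2$, so Theorem~\ref{thm:2} brings the vehicle within $r+4w$ of the source.


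\appendix
\section*{Appendix A: Proof of Theorem~\ref{thm:1}}

We correct the guiding center once more, so that $\Psi_r$ becomes a Lyapunov function, and then use a comparison argument as in \cite{Sontag}. The letter $C$ denotes constants that depend only on the data listed in the theorem.

\emph{Step 1: Sets and comparison functions.} On $\partial S_0$ we have $\Psi_r=y_0$ and $\nabla\Psi_r\ne0$. Hence there is $a>0$ such that the closed $2a$-neighborhood $S$ of $S_0$ lies in $P$ and contains no critical point with $\Psi_r>y_*$. Let $S'$ be the closed $a$-neighborhood of $S_0$. Then $y_1:=\min_{\partial S'}\Psi_r>y_0$. For $u\ge0$, define
\begin{align*}
\gamma_0(u)&=\sup\{(\Psi_r(x)-y_*)_+:x\in S,\ |\nabla\Psi_r(x)|\le u\},\\
\phi_0(u)&=\min\big\{1,\ \inf\{\tfrac r4|\nabla\Psi_r(x)|^2:x\in S,\ \Psi_r(x)\ge y_*+u\}\big\},
\end{align*}
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Both functions are nondecreasing. By compactness, $\gamma_0(u)\to0$ as $u\to0$, and $\phi_0(u)>0$ for $u>0$. Put $\phi(u)=(\max_S\Psi_r-y_*)^{-1}\int_0^u\phi_0$. This function is Lipschitz and increasing, and
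\begin{equation}\label{eq:phi}
\phi(\Psi_r(x)-y_*)\le\tfrac r4|\nabla\Psi_r(x)|^2\qquad\text{for all }x\in S\text{ with }\Psi_r(x)\ge y_* .
\end{equation}
Let $\beta$ be the flow of $\dot u=-\phi(u)$. It is of class $\mathcal{KL}$. Since $\phi$ increases, $\beta(u+u',t)\le\beta(u,t)+u'$ for $u,u'\ge0$.

\emph{Step 2: A priori bounds.} Take $c_0\le1$, so that $\ell\le1$ and $\|\ds\|\le1$. Until Step~5, we work on the largest interval $[0,t_1)$ on which the solution exists and $p$ stays in the interior of $S'$. There, $|\hat y|$ and $|\eta|$ are bounded by a constant $M$ that depends only on the data. The part of $v$ that is caused by the feedback equals
\[
-\frac\lambda m\int_0^t\e^{-k(t-t')/m}(\hat y-\eta)\,\mathrm dt'=-\frac{\lambda}{mh}\int_0^t\e^{-k(t-t')/m}\,\dot\eta\,\mathrm dt' .
\]
The first expression has modulus at most $2M\lambda/k$ if $k>0$. Integration by parts bounds the second by $2M\lambda/(mh)$. The smaller bound is at most $4M\omega_*\varepsilon$, which proves \eqref{eq:vest}. With \eqref{eq:alpha} and the equation for $\omega$, we get
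\begin{equation}\label{eq:xi}
|\xi|\le C\ell,\qquad |\tilde\omega(t)|\le|\tilde\omega_0|\,\e^{-\kappa t/J}+\|\dr\|/\kappa .
\end{equation}

\emph{Step 3: Removal of the oscillation.} Let
\[
B(x,\theta)=\int_0^\theta\big(\psi(x+r\e^{\ii\theta'})\e^{\ii\theta'}-\tfrac r2\nabla\Psi_r(x)\big)\,\mathrm d\theta',\qquad z=c+\frac g{\omega_*}B(c,\theta).
\]
By \eqref{eq:div}, $B$ is $2\pi$-periodic in $\theta$. For $x\in S$, it is bounded and Lipschitz in $x$, and $\partial_\theta B$ is continuous and bounded. If $c_0$ is small, then \eqref{eq:alpha} and \eqref{eq:xi} give $c,z\in S$ and $|z-p|+|z-c|\le C\ell$. Almost everywhere, $|\ddt B(c,\theta)-\omega\,\partial_\theta B(c,\theta)|\le C|\dot c|$. Thus Lemma~\ref{lem:1} yields
\[
\dot z=-\tfrac r2g\nabla\Psi_r(c)-g\big(\hat y-\psi(c+ro)\big)o+\tfrac{\alpha_v}m\dt o+\ii\tilde\omega\xi+f,\qquad |f|\le C\ell\,(|\tilde\omega|+|\dot c|).
\]
We have $|\hat y-\psi(c+ro)|\le C\ell+\|\ds\|$ and $|\nabla\Psi_r(c)-\nabla\Psi_r(z)|\le C\ell$. By \eqref{eq:center}, also $|\dot c|\le C(|g|+|\alpha_v|\|\dt\|/m+\ell|\tilde\omega|)$. It follows that
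\begin{align*}
\big|\dot z+\tfrac r2g\nabla\Psi_r(z)\big|&\le C\big(|g|(\ell+\|\ds\|)+|\alpha_v|\|\dt\|/m+\ell|\tilde\omega|\big)\\
&\le C_1\sigma\Delta+C_1\ell|\tilde\omega_0|\,\e^{-\kappa t/J}
\end{align*}
for a constant $C_1$. The last step uses \eqref{eq:alpha}, \eqref{eq:xi}, and $|g|=\chi\sigma$.

\emph{Step 4: Descent.} Choose $\gamma\in\mathcal K$ with $\gamma(u)\ge\gamma_0(4C_1u/r)$, and set
\[
U(t)=\Psi_r(z(t))-y_*-C_1\ell|\tilde\omega_0|\max_S|\nabla\Psi_r|\int_0^t\e^{-\kappa t'/J}\,\mathrm dt' .
\]
By Step~3,
\[
\dot U\le-\sigma|\nabla\Psi_r(z)|\big(\tfrac r2|\nabla\Psi_r(z)|-C_1\Delta\big).
\]
If $U>\gamma(\Delta)$, then $\Psi_r(z)-y_*\ge U>\gamma_0(4C_1\Delta/r)$, and so $|\nabla\Psi_r(z)|>4C_1\Delta/r$. In this case \eqref{eq:phi} gives $\dot U\le-\frac r4\sigma|\nabla\Psi_r(z)|^2\le-\sigma\phi(U)$. By comparison,
\[
U(t)\le\max\{\beta(U(0)_+,\sigma t),\gamma(\Delta)\}.
\]
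Since $|U-(\Psi_r(p)-y_*)|\le CE$, this proves \eqref{eq:est} on $[0,t_1)$.

\emph{Step 5: Continuation.} Reduce $c_0$ so that $\max\{y_0-y_*,\gamma(c_0)\}+Cc_0<y_1-y_*$. Then \eqref{eq:est} keeps $p$ away from $\partial S'$. The other states are bounded by Step~2, so $t_1=\infty$. \qed


\section*{Appendix B: Proof of Theorem~\ref{thm:2}}

Lemma~\ref{lem:2} reduces both laws to the same equation for a guiding center. Lemmas~\ref{lem:3} and~\ref{lem:4} then show that this center approaches the source.

For the slow law, we use $t/N$ as the time variable, call it $t$ again, and measure $v$ and $\omega$ with respect to it. Put $t_1=T/3$ and $R_0=A_0/\mu$. All statements refer to sufficiently large $n$. The constants in $O(\cdot)$ may depend on $b$, but not on $n$, $t$, the initial state, or the disturbances. Since $|Y|\le A_0\e^{-b(\psi_*-\delta)}$, we have $Y=O(1)$. The inputs are therefore bounded for each $n$, and every solution exists for all $t\ge0$.

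\begin{lemma}\label{lem:2}
There are $\omega_1,\omega_2>0$, depending only on $\kappa,J,T$, such that every solution admits a locally absolutely continuous curve $c$ with $|c(t_1)-p_*|\le R_0$ and, for $t\ge t_1$,
\begin{equation}\label{eq:gc}
p=c+\frac s\mu\,o+O(1/n),\qquad \dot c=\frac n\mu\,Y\,o+O(1),\qquad \omega_1n^2\le\omega\le\omega_2n^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega_1=(1-\e^{-\kappa t_1/J})/(2\kappa)$ and $\omega_2=2/\kappa$.

\emph{Fast law.} We have $\omega=\frac{n^2}\kappa(1-\e^{-\kappa t/J})+O(1)$ and $\dot\omega=O(n^2)$. This gives the bounds on $\omega$. Define $L$, $F$, and $w$ by
\[
m\dot L+kL=s,\qquad m\dot F+kF=n\eta,\qquad m\dot w+kw=\dt,
\]
with $L(0)=F(0)=0$ and $w(0)=v_0$. Since $\ut=\ddot s+n\dot\eta$ and $s(0)=\dot s(0)=\eta(0)=0$, we have $v=\ddot L+\dot F+w$. Integration by parts in the variation of constants formula gives $L=O(n^{-5})$, and hence $\dot L=s/m+O(n^{-5})$. Moreover, $\eta=O(1)$, $F=O(n)$, $\dot F=O(n)$, and $|w|\le\rho(1+1/k)$. Set
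\[
c=p-(\dot L-\ii\omega L)\,o+\frac{\eta}{mn^3}\,o+\frac{kF}{\ii m\omega}\,o .
\]
On $[0,t_1]$ we have $\eta=F=0$, and the last two terms are omitted there. The first relation in \eqref{eq:gc} follows from the above bounds. Differentiation gives
\[
\dot c=\frac nmYo+wo+\ii L\,\ddt(\omega o)+\frac{\ii\omega\eta}{mn^3}\,o+\frac k{\ii m}\,\ddt\Big(\frac F\omega\Big)\,o .
\]
Each of the last three terms is $O(1/n)$. This proves the second relation. Since $c(0)=p_0$ and $Y=0$ before $t_1$, it also gives $|c(t_1)-p_0|\le t_1\rho(1+1/k)+O(1/n)$. The condition on $A_0$ now implies $|c(t_1)-p_*|\le R_0$.

\emph{Slow law.} In the new time variable, $v(0)=Nv_0$, $\omega(0)=N\omega_0$, and
\[
\tfrac mN\dot v=-kv+\dot s+nY+N\dt,\qquad \tfrac JN\dot\omega=-\kappa\omega+n^2+N\dr,
\]
where $N\|\dt\|,N\|\dr\|\le1/n$. Put $\omega_*=n^2/\kappa$ and $\tilde\omega=\omega-\omega_*$. Then $|\tilde\omega|\le O(N)\e^{-\kappa Nt/J}+O(1/n)$, which gives the bounds on $\omega$. Write $v=Nv_0\e^{-kNt/m}+w$. Then $w$ solves the equation for $v$ with $w(0)=0$, so $w=O(n^5)$. Integration by parts shows that $L(t):=\int_0^ts=O(n^{-5})$. Set
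\[
c=p-\tfrac1k\big(s-\ii\omega_*L-\tfrac mNw\big)\,o .
\]
Both $\omega_*L$ and $w/N$ are $O(n^{-3})$, which proves the first relation in \eqref{eq:gc}. Differentiation gives
\[
\dot c=\frac nkYo+Nv_0\e^{-kNt/m}o+\frac{N\dt}k\,o-\frac{\ii\tilde\omega s}k\,o-\frac\omega k\Big(\omega_*L-\frac{\ii m}Nw\Big)o .
\]
Since $|s(t)|\le\min\{A_0,t\sup|\dot A|\}$, the last three terms are bounded by
\[
O(1/n)+O(N)\,(t+n^{-3})\,\e^{-\kappa Nt/J}.
\]
This proves the second relation. It also gives $|c(t_1)-p_0|\le m\rho/k+O(1/n)$, and hence $|c(t_1)-p_*|\le R_0$.
\end{proof}

We now choose some constants, none of which depends on $b$ or $n$. By Assumption~\ref{ass:2}, continuity, and compactness, there are $\nu\in(0,R/4)$, $\Gamma>0$, and $\varrho\in(0,R-4\nu)$ such that
\begin{align}
\psi(x)&\ge\psi_*+2\delta+2\Gamma&&\text{if }R-4\nu\le|x-p_*|\le3(r+R_0),\label{eq:far}\\
\psi(x)&\le\psi_*+\Gamma&&\text{if }|x-p_*|\le\varrho .\label{eq:near}
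\end{align}
Put
\[
Q=\frac{\nu^2}{r+R_0},\qquad \iota=\min\Big\{1,\frac{\varrho}{2r+4R_0}\Big\},\qquad \vartheta=\frac{\iota^2\omega_1}{4\pi^2\omega_2},\qquad b_0=\frac1\Gamma\log\frac{2R_0}{Q\vartheta}.
\]
Fix $b\ge b_0$ and let $W=\e^{-b(\psi_*+\delta+\Gamma)}$. Write $D=|c-p_*|$ and $\zeta=r+s/\mu$. By \eqref{eq:gc}, the sensor position is
\begin{equation}\label{eq:sensor}
\ps=c+\zeta o+O(1/n).
\end{equation}
Let $I(t)=1$ if $|\ps(t)-p_*|\le\varrho$, and $I(t)=0$ otherwise.

\begin{lemma}\label{lem:3}
For almost every $t\ge t_1$ with $r+R-2\nu\le D\le r+R_0+\nu$, we have
\[
\dot D\le-nWQ\,\big(I-\tfrac\vartheta2\big)+O(1).
\]
\end{lemma}
\begin{proof}
Let $e=(p_*-c)/D$. By \eqref{eq:gc},
\begin{equation}\label{eq:Ddot}
\dot D=-n\,\frac s\mu\,\langle o,e\rangle\,\e^{-b\hat y}+O(1).
\end{equation}
For large $n$, the error in \eqref{eq:sensor} is at most $\nu$. In particular, $|\ps-p_*|\le3(r+R_0)$.

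Suppose that $|\ps-p_*|\ge R-4\nu$. Then $I=0$, and $\hat y\ge\psi_*+\delta+2\Gamma$ by \eqref{eq:far}. The first term in \eqref{eq:Ddot} is therefore at most $nR_0W\e^{-b\Gamma}\le nWQ\vartheta/2$.

Suppose instead that $|\ps-p_*|<R-4\nu$. Then $|\zeta o-De|\le R-3\nu$, and so
\[
|\zeta|\ge\langle\zeta o,e\rangle\ge D-R+3\nu\ge r+\nu .
\]
It follows that $s/\mu=\zeta-r$ has the sign of $\zeta$ and modulus at least $\nu$. Hence
\[
\frac s\mu\,\langle o,e\rangle=\frac{|s|}\mu\cdot\frac{\langle\zeta o,e\rangle}{|\zeta|}\ge Q .
\]
The first term in \eqref{eq:Ddot} is thus negative. If $I=1$, then $\hat y\le\psi_*+\delta+\Gamma$ by \eqref{eq:near}, and this term is at most $-nWQ$.
\end{proof}

\begin{lemma}\label{lem:4}
Let $\tau=4\pi/(\omega_1n^2)$. If $t\ge t_1$ and $r\le D(t)\le r+A(t)/\mu$, then $\int_t^{t+\tau}I\ge\vartheta\tau$.
\end{lemma}
\begin{proof}
Choose angles $\theta_*,\varphi_*$ with $p_*=c(t)+\big(r+\frac{A(t)}\mu\sin\varphi_*\big)\e^{\ii\theta_*}$. On $[t,t+\tau]$, both $c$ and $A$ change by $O(1/n)$. Let $t'$ be a time in this interval such that, modulo $2\pi$,
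\[
|\theta(t')-\theta_*|\le\iota\qquad\text{and}\qquad|n^5t'-\varphi_*|\le\iota .
\]
By \eqref{eq:sensor}, $|\ps(t')-p_*|\le(r+2R_0)\iota+O(1/n)\le\varrho$, so $I(t')=1$.

The angle $\theta$ increases by at least $4\pi$ on $[t,t+\tau]$, at a rate of at most $\omega_2n^2$. The first condition therefore holds on a subinterval of length at least $2\iota/(\omega_2n^2)$. The second condition holds on the fraction $\iota/\pi$ of each period of length $2\pi/n^5$. For large $n$, it thus holds on a fraction of at least $\iota/(2\pi)$ of the subinterval. The product of this fraction and the length is at least $\vartheta\tau$.
\end{proof}

We can now finish the proof. Since $\dot c=O(n)$, the distance $D$ changes by at most $\nu/2$ on every interval of length $\tau$ after $t_1$. Integrating the bound of Lemma~\ref{lem:3} and using Lemma~\ref{lem:4}, we obtain for $t\ge t_1$ and large $n$ that
\begin{equation}\label{eq:step}
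r+R-\tfrac32\nu\le D(t)\le r+\frac{A(t)}\mu\quad\Longrightarrow\quad D(t+\tau)\le D(t)-\tfrac14nWQ\vartheta\,\tau .
\end{equation}
Consider the times $t_j=t_1+(j-1)\tau$. We have $D(t_1)\le R_0$, and $A/\mu=R_0$ on $[T/3,2T/3]$. By \eqref{eq:step}, the values $D(t_j)$ decrease until they fall below $r+R-\frac32\nu$. This takes a time of at most $4R_0/(nWQ\vartheta)+\tau$, which is less than $T/3$ for large $n$.

From then on, $D(t_j)\le r+R-\nu$ by induction. Indeed, if $D(t_j)<r+R-\frac32\nu$, then $D$ grows by at most $\nu/2$ in the next step. Otherwise \eqref{eq:step} applies, because $A/\mu\ge R$ on $[t_1,\infty)$. Consequently, $D(t)\le r+R-\nu/2$ for all $t\ge T$. For these times, $|s|/\mu\le R$, and \eqref{eq:gc} gives \eqref{eq:goal}. Finally, the inputs \eqref{eq:slow} are $O(n^5/N)=O(n^{-3})$. \qed


\section*{Appendix C: Proof of Proposition~\ref{prop:1}}

(i) Let $|q|=2\rho+r+2$. Let $\phi$ be a smooth function supported in the unit disk about $q$, with $0\le\phi\le\phi(q)=1$. The signal $\psi_\rho(x)=(1-\phi(x))|x|^2+\phi(x)(|x-q|^2-1)$ has the unique minimizer $q$. It equals $\psi_0$ on the disk of radius $\rho+r$ about the origin, which contains the path of the sensor.

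(ii) Suppose that the law gives this guarantee, and consider an undisturbed solution. Its angular velocity is bounded. Since $|o|=1$, there is $e\in\{1,\ii\}$ with $\int_T^\infty\langle o,e\rangle^2\,\mathrm dt=\infty$. Let $w=0$ before $T$ and $w=a(1-\e^{T-t})\langle o,e\rangle$ afterwards. For small $a>0$, the disturbance $\dt=m\dot w+kw$ has norm at most $\delta_{\mathrm t}$. With unchanged inputs, it leaves $o$ unchanged and replaces $p$ by $p+\int_0^tw\,o$, which is unbounded. As long as the new position is within $(r+\rho)/2$ of $p_*$, the sensor reads the same constant as before. The new motion is therefore a closed-loop solution until it reaches the distance $(r+\rho)/2>\rho$. This is a contradiction.

(iii) The noise $\ds=\psi_*+\delta-\psi(\ps)$ makes $\hat y$ constant. The inputs then do not depend on $p_0$, and \eqref{eq:model} is invariant under translations.

(iv) The map $(p,o)\mapsto(-p,-o)$ preserves \eqref{eq:model} and the measurements. Hence $o_0\mapsto\langle p(t),q\rangle$ is an odd continuous function on the unit circle, and it has a zero. At this zero, $|p(t)\pm q|\ge|q|$. \qed


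\end{document}
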